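\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newcommand{\II}{\mathcal{I}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\atm}{\mathcal{A}}
\newcommand{\spec}{\mathcal{S}}
\newcommand{\crit}{\mathsf{crit}}
\begin{document}
\title{LTL Reactive Synthesis with the Fewest Hints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In synthesis with hints, a user supplies an LTL specification and some example
executions, and asks for a Mealy machine that realizes the former and produces
the latter. Balachander, Filiot and Raskin gave a worst-case optimal algorithm
for this problem, which polynomially many examples can steer to a given
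solution. We determine how many examples are needed. For solutions with $n$
states and $k\geq2$ input letters, the worst-case number is
$(\frac12+o(1))(k-1)n\log_2n$, uniformly in the input and output alphabets. The
lower bound holds for all algorithms. The upper bound is attained, for every
$\omega$-regular specification, by an algorithm with the same complexity
guarantee as theirs, in particular polynomial in the examples. The examples
have total size $O(kn^2\log n)$, which is also optimal. The proof combines an
efficient predictor for the outputs of an unknown machine with a general way
of conveying two bits per example. It also shows that
$(1+o(1))(k-1)n\log_2n$ smallest counterexamples are necessary, and sufficient
in polynomial time, to learn a machine.
\end{abstract}

\section{Introduction}

A temporal specification usually has many implementations, and a designer
would reject most of them. An arbiter that grants access to its clients in
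turn, whether or not they ask, is both safe and fair. To exclude such solutions
without writing a longer formula, Balachander, Filiot and Raskin~\cite{BFR}
let the designer add \emph{hints}, that is, finite executions that the
synthesized machine must produce. Their completeness theorem says that every
solution $\MM$ has a \emph{characteristic sample} of polynomial size. This is a
set of executions of $\MM$ that makes the algorithm return $\MM$, and still
does so when further executions of $\MM$ are added.

Hints are written by a person, so their number is a main cost of the method.
One might expect to pay one hint for each binary design decision. It is
possible to pay less.

\begin{example}[Two decisions, one hint]\label{ex:pair}
Suppose that the design of an arbiter for two clients is settled except for two
decisions: who wins a tie after client~1 was served, and who wins a tie after
client~2 was served. A hint exhibits one decision. Use the following
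convention, which is the teacher of~\cite{KSZ} for two bits. If only the first
decision is exhibited, the second is the same. If only the second is exhibited,
the first is the opposite. If both are exhibited, they are obeyed. Each of the
four designs now has a characteristic sample with a single hint.
\end{example}

For fixed alphabets, a machine with $n$ states and $k$ input letters is
described by about $(k-1)n\log n$ bits (logarithms are binary). These bits are
not a list of independent decisions, and an efficient algorithm cannot inspect
all machines to find out which decisions are still open. We show that the rate
of Example~\ref{ex:pair} can nevertheless be achieved efficiently, and that it
cannot be beaten.

\paragraph{{\bf Contributions}}
First, we give a synthesis algorithm \textsc{SynthFew} with the correctness and
complexity guarantees of the algorithm of~\cite{BFR}, for which every minimal
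Mealy machine with $n$ states has a characteristic sample of
\[
 \bigl(\tfrac12+o(1)\bigr)(k-1)\,n\log n
\]
examples, each with fewer than $2n$ inputs (Theorem~\ref{thm:main}). The sample
is computable in polynomial time, and serves for every $\omega$-regular
specification that the machine realizes. For fixed alphabets, the bounds stated
in~\cite[Theorem~4 and Remark~1]{BFR}, for safety specifications, are $O(n^2)$
examples and total size $O(n^4)$. Ours are $O(n\log n)$ and $O(n^2\log n)$.

Second, we prove that no algorithm does better, whatever its running time. The
number of examples is optimal including the leading constant, and their total
size is optimal up to a constant factor (Theorem~\ref{thm:lower}).

Two further results come out of the proof. Every finite concept class $\CC$ has
no-clash teaching dimension at most $(\frac12+o(1))\log|\CC|$
(Corollary~\ref{cor:nctd}). And the optimal number of smallest counterexamples
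for learning a machine is $(1+o(1))(k-1)n\log n$, which is attained in
polynomial time (Theorem~\ref{thm:ce}).

\paragraph{{\bf Related works}}
Characteristic samples go back to Gold~\cite{Gold}; see also~\cite{dlH}. The
classical samples for state-merging algorithms such as RPNI~\cite{OG} separate
the target of every transition from every other state, and have $O(kn^2)$
examples. Giantamidis and Tripakis~\cite{GT} prove this bound for machines with
outputs. The count stated in~\cite[Remark~1]{BFR} is $kn+n^2$. It cannot hold
for all alphabets: for $k\geq n$ and large $n$ it is below the bound of
Theorem~\ref{thm:lower}. We do not use that count.

The work closest to our predictor is that of Birkendorf, B\"oker and
Simon~\cite{BBS} on learning deterministic finite automata (DFA) from smallest
counterexamples. Improving on~\cite{IJ}, they learn arbitrary DFA efficiently
from fewer than $kn^2$ counterexamples. They reach $(1+o(1))kn\log n$
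efficiently for leveled DFA, and by an inefficient halving strategy in general.
Their lower bound is $(\frac14+o(1))kn\log n$. Theorem~\ref{thm:ce} removes the
gap between efficient and inefficient learning, as well as the gap in the
constant. Obtaining a characteristic sample by simulating a learner is a known
method~\cite{GM,BL}. Our basis of distinguished words is in the style of RPNI
and of $L^\#$~\cite{VGRW}.

Characteristic samples are teaching sets in the sense of Goldman and
Mathias~\cite{GM}. Kirkpatrick, Simon and Zilles~\cite{KSZ} characterize such
teachers by the \emph{no-clash} condition, and prove that the full cube of
dimension $d$ needs exactly $\lceil d/2\rceil$ examples. Our lower bound applies
their counting argument to a cube of machines. That DFA shatter
$(k-1+o(1))n\log n$ words is due to Ishigami and Tani~\cite{IT}; we need in
addition that one execution reveals at most one coordinate. A recent
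preprint~\cite{LL} claims that the no-clash teaching dimension is at most the
VC dimension. We do not use this claim, which would not give the factor
$\frac12$.

Lemma~\ref{lem:cube}, restricted to pairs at Hamming distance one, is a
hat-guessing statement of the kind studied by Feige~\cite{Feige}. Our guessing
rule ranks the steps of a lattice path by height, as in the lexical matchings
of Kierstead and Trotter~\cite{KT}. The use of Ramsey's theorem in
Lemma~\ref{lem:split} is a finite form of the passage from spreadable to
exchangeable sequences~\cite{RN}.

\section{Preliminaries on synthesis from examples}

\paragraph{Words}
Let $\II$ and $\OO$ be ordered finite alphabets of inputs and outputs, with
$k=|\II|\geq2$ and $|\OO|\geq2$. We write $<$ for the length-lexicographic order
on $\II^*$ and $w^+$ for the successor of $w$. If $u<u'$, then $uv<u'v$ and
$vu<vu'$ for all $v$. The alphabets are given explicitly, so polynomial time may
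depend on $k$ and $|\OO|$. In bounds on machines with $n$ states, $o(1)$ stands
for a function of $n$ alone, and all implied constants are absolute.

\paragraph{Mealy machines}
A \emph{Mealy machine} $\MM$ has a finite set $Q$ of states, an initial state
$q_0$ and a total transition function $Q\times\II\to\OO\times Q$. For
$v\in\II^+$, let $q[v]$ be the last output produced when $v$ is read from $q$.
The machine \emph{computes} the function $w\mapsto q_0[w]$ on $\II^+$. Two
machines are \emph{equivalent} if they compute the same function, and a machine
is \emph{minimal} if no equivalent one has fewer states. The finite and infinite
executions of $\MM$ form the sets $L(\MM)\subseteq(\II\OO)^*$ and
$L_\omega(\MM)\subseteq(\II\OO)^\omega$.

A word $v$ \emph{separates} $q$ and $q'$ if $q[v]\neq q'[v]$. The least such
word, if there is one, can be found in polynomial time, and is shorter than the
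number of states~\cite{Moore}. In particular, two inequivalent machines with at
most $n$ states each first differ on a word of length at most $2n-1$.

\paragraph{Synthesis from examples}
A \emph{specification} is a set $\spec\subseteq(\II\OO)^\omega$, given by an LTL
formula or a universal co-B\"uchi automaton. A machine $\MM$ \emph{realizes}
$\spec$ if $L_\omega(\MM)\subseteq\spec$. An \emph{example} is a word of
$(\II\OO)^*$, and the \emph{size} of a finite set $E$ of examples is the sum of
their lengths. We say that $E$ \emph{shows} the value $o$ at $w\in\II^+$ if some
prefix of an example has input sequence $w$ and ends with the output $o$. It
\emph{contradicts} a partial function $g$ at $w$ if $g(w)$ is defined and $E$
shows another value there.

A \emph{synthesis algorithm} is a deterministic algorithm that, given $\spec$
and $E$, returns a machine $\MM$ realizing $\spec$ with $E\subseteq L(\MM)$ if
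there is one, and UNREAL otherwise.

\begin{theorem}[{\cite[Theorems 6 and 7]{BFR}}]\label{thm:bfr}
There is a synthesis algorithm \textsc{SynthLearn} whose running time is
polynomial in the size of $E$, and exponential in the size of the automaton or
doubly exponential in the size of the formula.
\end{theorem}

The dependence on the formula is optimal already for $E=\emptyset$~\cite{PR}.

\begin{definition}
Fix an algorithm, and a specification realized by $\MM$. A finite set
$E_0\subseteq L(\MM)$ is \emph{characteristic} for $\MM$ if the algorithm
returns a machine equivalent to $\MM$ on every finite $E$ with
$E_0\subseteq E\subseteq L(\MM)$.
\end{definition}

\section{Learning a Mealy machine from few examples}\label{sec:learn}

This section ignores the specification. We first build a predictor that goes
through the input words in order and describes the target machine with about
$(k-1)n\log n$ bits. We then show how an example can be made to carry two of
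these bits, and finally combine the two steps. The proofs are in
App.~\ref{app:proofs}.

\subsection{Step 1: Predicting the outputs}

A \emph{time} is a word of $\II^+$ or the symbol $\infty$, which is larger than
all words. A \emph{history} at time $t$ is a function $h$ from
$\{w\in\II^+\mid w<t\}$ to $\OO$. We write $f|_t$ for the restriction of a
function or later history $f$ to time $t$.

\paragraph{Candidates and basis}
Let $h$ be a history at a finite time $t$. A word $u'$ is a \emph{candidate}
for $u$ if $u'\leq u$ and $h(u'v)=h(uv)$ for all $v\in\II^+$ with $uv<t$. The
\emph{basis} $S(h)$ is the set of words that are their own only candidate.

Being a candidate is transitive, and is preserved by appending a letter to both
words. Hence $S(h)$ is prefix-closed and contains the least candidate of every
word. If a machine agrees with $h$, the words of $S(h)$ lead it to distinct
states.

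The word $t$ is not in $S(h)$, since $\epsilon$ is a candidate for it. Write
$t=uv$, where $u$ is the shortest prefix outside $S(h)$. If $v=\epsilon$, we
call $t$ a \emph{transition word}. Otherwise $t$ is an \emph{entry}, with
\emph{row} $u$ and \emph{column} $v$. For an earlier word $w$, these terms refer
to the history $h|_w$.

\paragraph{The predictor}
We define a probability distribution $\pi_h$ on $\OO$ for the value at $t$. Fix
a default output $o_0$.
\begin{itemize}
\item If $t$ is a transition word, then $\pi_h(o_0)=1$.
\item If $t$ is an entry with row $u$ and column $v$, its \emph{voters} are the
candidates $u'<u$ for $u$ such that $u'v$ is an entry with row $u'$. If there
are voters, $\pi_h(o)$ is the fraction of them with $h(u'v)=o$. If there are
none, $\pi_h$ gives probability $1$ to $h(sv)$, where $s$ is the least candidate
for $u$.
\end{itemize}
For a function or history $f$, a word $w$ is a \emph{surprise} if
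$\pi_{f|_w}(f(w))=0$. The \emph{loss} $\ell(w)$ is $-\log\pi_{f|_w}(f(w))$ if
$w$ is not a surprise, and $0$ if it is. An extension of $h$ to a time
$t'\geq t$ is \emph{expected} if it has no surprise in $[t,t')$.

\paragraph{Representing histories}
A history can have exponentially many values, so we store it as a time and a
machine. The \emph{snapshot} $\MM_h$ has state set $S(h)$ and initial state
$\epsilon$. From $s$ on input $a$, it moves to the least candidate for $sa$, and
outputs $h(sa)$ if $sa<t$ and $o_0$ otherwise.

A word $uv$ is \emph{critical} for $h$ if $u\in S(h)\II$ and $v$ is the least
word separating, in $\MM_h$, some two candidates for $u$ that lie in $S(h)$. Let
$\crit(h)$ be the least critical word, or $\infty$ if there is none. Let
$\kappa(h)$ be the number of pairs $(u,s)\in S(h)\II\times S(h)$ such that $s$
is a candidate for $u$. Thus $1\leq\kappa(h)\leq k|S(h)|^2$.

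\begin{lemma}\label{lem:snap}
Let $h$ be a history at a finite time $t$.
\begin{enumerate}
\item $\MM_h$ agrees with $h$. From $t$ and any machine that agrees with $h$,
one can compute $\MM_h$, $\pi_h$ and $\crit(h)$ in polynomial time.
\item We have $t\leq\crit(h)$. For $t\leq t'\leq\crit(h)$, the only expected
extension of $h$ to time $t'$ is the one computed by $\MM_h$, and it has no loss
in $[t,t')$.
\item An expected extension $h'$ to a finite time $t'$ satisfies $S(h')=S(h)$
and $\kappa(h')\leq\kappa(h)$. The inequality is strict if $t'>\crit(h)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:loss}
Let $f$ be computed by a minimal machine with $n$ states. Then
\begin{enumerate}
\item $f$ has fewer than $(k+2)n$ surprises;
\item $\sum_w\ell(w)\leq kn\log(2n)$;
\item $\sum_w\min\{\ell(w),(\log n)^{1/3}\}\leq(1+o(1))(k-1)n\log n$.
\end{enumerate}
\end{lemma}

Informally, each of the $kn$ rows pays $\log n$ bits to find its state. When a
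row enters the basis, what was learnt about it is inherited by its $k$
successors. This saves $n\log n$ bits overall. The truncation in the third item
keeps the bound independent of $\OO$, and is harmless because even a very
unlikely value can be exhibited with few examples.

\subsection{Step 2: Conveying two bits per example}

For $x\in\{0,1\}^d$, let $b(x)$ be the smaller of its number of ones and its
number of zeros. Example~\ref{ex:pair} teaches $x$ with about $d/2$ positions,
which is wasteful when $x$ is unbalanced. The next lemma adapts to the bias of
$x$ without being told what it is.

\begin{lemma}\label{lem:cube}
There are sets $G(x)\subseteq\{1,\dots,d\}$ for $x\in\{0,1\}^d$, computable in
polynomial time, such that $|G(x)|\leq b(x)+3\lceil\sqrt d\,\rceil$ and any two
distinct $x,x'$ differ at a position of $G(x)\cup G(x')$.
\end{lemma}

A \emph{weighted class} is a finite set $\CC$ of functions from a common domain
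to $\OO$, with positive rational weights $\mu$. A \emph{split} of $\CC$ is a
partition into at least two \emph{cells}, together with a set $T(g)$ of points
for each $g\in\CC$, such that members $g,g'$ of different cells always differ at
a point of $T(g)\cup T(g')$. The split has \emph{rate} $\rho$ if
\[
 |T(g)|\leq\rho\,\log\frac{\mu(\CC)}{\mu(\text{cell of }g)}
 \qquad\text{for all }g\in\CC .
\]

\begin{lemma}\label{lem:split}
There are a constant $N_0\geq1$ and a nonincreasing function $\rho(N)$, tending
to $\frac12$, such that for $N\geq N_0$ every weighted class with more than $N$
members has a split of rate $\rho(N)$. The split is computable in polynomial
time, given procedures that evaluate a member and find a point where two members
differ. It uses only points found by the latter procedure.
\end{lemma}

The proof finds $d$ binary tests whose joint distribution is almost invariant
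under permutations. An outcome $x$ then has weight at most about
$1/\binom{d}{b(x)}$, which is at most about $4^{-b(x)}$, and
Lemma~\ref{lem:cube} teaches it with about $b(x)$ points.

The \emph{no-clash teaching dimension}~\cite{KSZ} of a class $\CC$ is the least
possible value of $\max_g|T(g)|$, over all assignments $T$ such that any two
distinct members $g,g'$ differ on $T(g)\cup T(g')$.

\begin{corollary}\label{cor:nctd}
Every finite class $\CC$ has no-clash teaching dimension at most
$(\frac12+o(1))\log|\CC|$, as $|\CC|\to\infty$.
\end{corollary}

\begin{proof}
Give all members weight $1$, and split recursively until the cells have at most
$N$ members. Assign to $g$ its sets from all these splits, and one point of
difference with each other member of its last cell. This is a valid assignment
with at most $\rho(N)\log|\CC|+N$ points. Take $N=\lfloor\log\log|\CC|\rfloor$.
\qed
\end{proof}

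By~\cite{KSZ}, full cubes show that the constant $\frac12$ is optimal.

\subsection{The learning algorithm}

Algorithm~\ref{algo:learn} works in \emph{epochs}. An epoch starts from a
history $h$ that is known to be correct. It maintains a short list $\LL$ of
expected extensions of $h$, all at the same time. The weight $\mu(g)$ of an
extension is the product of the predicted probabilities of the values that it
adds to $h$.

Each \emph{pass} of the inner loop advances the list beyond the next critical
word, drops the members of very small weight, and shortens the list by splits.
The epoch ends when $E$ refutes all members that would be kept. Note that the
algorithm does not drop a member merely because $E$ contradicts it. This is what
makes its run insensitive to additional examples.

We put $\infty^+=\infty$. A history at time $\infty$ is stored as the snapshot
of the member of $\LL$ that it extends. Ties are broken in a fixed way, and the
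algorithm fails if an instruction cannot be carried out.

\begin{algorithm}[t]
\DontPrintSemicolon
\KwIn{A finite set of examples $E$}
\KwOut{A Mealy machine, unless the run fails}
$h\gets$ the empty history\;
\While(\tcp*[f]{one epoch}){true}{
  $N\gets\max\{N_0,\lfloor\log\log(|S(h)|+1)\rfloor\}$;\quad $\LL\gets\{h\}$\;
  \While(\tcp*[f]{one pass}){true}{
    $w\gets\min\{\crit(g)\mid g\in\LL\}$\;
    $\LL'\gets$ all expected extensions of members of $\LL$ to time $w^+$\;
    $\HH\gets\{g\in\LL'\mid\mu(g)\geq2^{-N^2}\mu(\LL')\}$ if $w\neq\infty$,
      and $\emptyset$ otherwise\;
    \lIf{$E$ contradicts every member of $\HH$\label{ln:break}}{leave the inner loop}
    $\LL\gets\HH$\;
    \While{$|\LL|>N$}{
      compute a split of $\LL$ of rate $\rho(N)$, with sets $T(g)$\;
      pick $g\in\LL$, not contradicted by $E$, such that $E$ shows a value at
        every word of $T(g)$\label{ln:pick}\;
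      $\LL\gets$ the cell of $g$\;
    }
  }
  \eIf{some $g\in\LL'$ is not contradicted by $E$\label{ln:end}}{
    \lIf{$w=\infty$}{\Return{the machine of $g$}}
    $h\gets g$\label{ln:light}\;
  }{
    pick $g\in\LL'$ that maximizes the least word $z$ at which $E$
      contradicts $g$\;
    $h\gets g|_z$, extended with the value that $E$ shows at $z$\label{ln:surprise}\;
  }
}
\caption{\textsc{Learn}($E$)}\label{algo:learn}
\end{algorithm}

\begin{theorem}\label{thm:learn}
From a minimal Mealy machine $\MM$ with $n\geq2$ states, one can compute in
polynomial time a set $E_\MM\subseteq L(\MM)$ with the following properties.
\begin{enumerate}
\item It has at least $kn$ and at most $(\frac12+o(1))(k-1)n\log n$ examples,
each with at most $2n-1$ inputs.
\item For every finite $E$ with $E_\MM\subseteq E\subseteq L(\MM)$,
\textsc{Learn}$(E)$ returns $\MM$, up to renaming of states, in time polynomial
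in the size of $E$.
\end{enumerate}
\end{theorem}

\section{Synthesis from $\omega$-regular specifications and examples}

The algorithm \textsc{SynthFew}$(\spec,E)$ has two phases. It first runs
\textsc{Learn}$(E)$ for the polynomial number of steps given by
Theorem~\ref{thm:learn}. If this yields a machine that produces all of $E$ and
realizes $\spec$, that machine is returned. In every other case it returns the
result of \textsc{SynthLearn} on $\spec$ and $E$.

\begin{theorem}[Optimal Mealy completeness]\label{thm:main}
\textsc{SynthFew} is a synthesis algorithm with the complexity stated in
Theorem~\ref{thm:bfr}. For every minimal Mealy machine $\MM$ with $n\geq2$
states, the set $E_\MM$ is characteristic for $\MM$ under every specification
that $\MM$ realizes. It has at most
\[
 \bigl(\tfrac12+o(1)\bigr)(k-1)\,n\log n
\]
examples and size $O(kn^2\log n)$. When $\MM$ realizes $\spec$ and
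$E_\MM\subseteq E\subseteq L(\MM)$, the running time is polynomial in $E$ and in
the automaton, or singly exponential in the formula.
\end{theorem}

\begin{proof}
Whether a machine realizes the language of a universal co-B\"uchi automaton is
decided in polynomial time, by searching their product for a reachable cycle
through a rejecting state. An LTL formula translates into such an automaton in
exponential time~\cite{KV}. So the first phase has the last running time
claimed, and any machine that it returns is a correct answer.
Theorem~\ref{thm:bfr} covers the second phase. If $\MM$ realizes $\spec$ and
$E_\MM\subseteq E\subseteq L(\MM)$, the first phase returns $\MM$ by
Theorem~\ref{thm:learn}, which also gives the bounds on $E_\MM$.
\qed
\end{proof}

\section{Lower bounds and smallest counterexamples}

\subsection{A cube of machines}

Fix distinct inputs $a,b$, distinct outputs $0,1$, and integers $p,d,r\geq1$.
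For $1\leq i\leq p$, $c\in\II\setminus\{a\}$ and $1\leq j\leq d$, let
\[
 w_{i,c,j}=a^{i-1}\,c\,b^{j-1}\,a\;a^{r}.
\]
There are $D=(k-1)pd$ such words. The \emph{stems} $a^{i-1}cb^{j-1}a$ are
pairwise incomparable for the prefix order. For $x\in\{0,1\}^D$, let $f_x$ have
the value $x_{i,c,j}$ at $w_{i,c,j}$ and the value $0$ everywhere else.

\begin{lemma}\label{lem:family}
Each $f_x$ is computed by a machine $\MM_x$ with $p+r+2^{d+1}-1$ states.
\end{lemma}

\begin{proof}
The states are $s_1,\dots,s_p$ with $s_1$ initial, a state $g_y$ for each binary
word $y$ with $1\leq|y|\leq d$, states $e_1,\dots,e_r$, and a sink. The letter
$a$ leads from $s_i$ to $s_{i+1}$ for $i<p$. A letter $c\neq a$ leads from $s_i$
to $g_y$, where $y=x_{i,c,1}\cdots x_{i,c,d}$. From $g_y$, the letter $b$
deletes the first bit of $y$ if $|y|\geq2$, and the letter $a$ leads to $e_1$ if
that bit is $1$. The letter $a$ leads from $e_i$ to $e_{i+1}$ for $i<r$. All
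other transitions go to the sink. The transition from $e_r$ on $a$ outputs $1$,
and all others output $0$.
\qed
\end{proof}

\begin{theorem}\label{thm:lower}
Take any synthesis algorithm and the specification $\mathsf{true}$.
\begin{enumerate}
\item For some machine with at most $n$ states, every characteristic sample has
at least $(\frac12-o(1))(k-1)n\log n$ examples.
\item For some machine with at most $n$ states, every characteristic sample
shows values at $(\frac18-o(1))(k-1)n^2\log n$ or more words, and so has at
least that size.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that every $\MM_x$ has a characteristic sample. Let $E_x$ be one
that is smallest for the measure under consideration. Suppose that $x$ and $x'$
differ only in the coordinate $(i,c,j)$. If neither $E_x$ nor $E_{x'}$ showed a
value at $w_{i,c,j}$, their union would lie in both $L(\MM_x)$ and
$L(\MM_{x'})$. On this union the algorithm would have to return a machine
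equivalent to both, which is impossible.

The cube has $D2^{D-1}$ edges and $2^D$ vertices. So some $E_x$ shows values at
$D/2$ or more of the words $w_{i,c,j}$. As the stems are incomparable, this
takes at least $D/2$ examples, and shows values at $rD/2$ or more words.

Let $d=\lfloor\log n-\log\log n\rfloor$ and $p=n-r-2^{d+1}$, and note that
$2^{d+1}=o(n)$. Taking $r=1$ gives $D=(1-o(1))(k-1)n\log n$, and the first item.
Taking $r=\lfloor n/2\rfloor$ gives the second.
\qed
\end{proof}

\subsection{Learning from smallest counterexamples}

Hints are often found interactively, by inspecting a proposed machine and
correcting it. In the model of~\cite{IJ,BBS} there is no specification. The
learner proposes machines, and after each wrong proposal it receives the
execution of the target on the least word where the two differ.

\begin{theorem}\label{thm:ce}
A polynomial-time learner identifies every Mealy machine with at most $n$ states
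from at most $(1+o(1))(k-1)n\log n$ smallest counterexamples, and never needs
more than $kn\log n+2(k+1)n$. Every deterministic learner needs
$(1-o(1))(k-1)n\log n$ of them for some such machine.
\end{theorem}

\begin{proof}
The learner keeps a correct history $h$ of the target function $f$. It proposes
the extension of $h$ that takes a most probable value at every word. By
Lemma~\ref{lem:snap}, this extension is computed by a machine with at most $n$
states, which is found after handling at most $kn^2$ critical words. If the
smallest counterexample is $z$, the learner knows $f|_{z^+}$ and continues from
there. The value $f(z)$ had probability at most $\frac12$, so $z$ is a surprise
or $\ell(z)\geq1$. Both upper bounds follow from Lemma~\ref{lem:loss}.

For the lower bound, use the machines $\MM_x$ with the parameters of
Theorem~\ref{thm:lower}(1). An adversary fixes the coordinates of $x$ in the
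order of their words. Let $w$ be the least word whose coordinate is still free.
All remaining targets agree below $w$. If the proposal is wrong below $w$, the
adversary returns its least error. Otherwise it fixes the coordinate so that the
proposal is wrong at $w$, and returns $w$. This forces $D$ counterexamples.
\qed
\end{proof}

\begin{remark}\label{rem:simple}
The counterexamples received by this learner form a characteristic sample for
the algorithm that simulates it, each time using the least word at which $E$
contradicts the proposal. This simpler algorithm needs no splits, and loses only
a factor $2+o(1)$ against Theorem~\ref{thm:main}.

Theorem~\ref{thm:ce} also holds for DFA. Up to the value at $\epsilon$, a DFA is
a Mealy machine with two outputs. Such a machine with $n$ states converts into a
DFA with at most $2n+1$ states, and $\MM_x$ needs only one additional state.
\end{remark}

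\section{Conclusion}

In the worst case, steering synthesis to a given solution with $n$ states takes
$(\frac12+o(1))(k-1)n\log n$ hints of total size $\Theta(kn^2\log n)$. These
bounds are reached without weakening the complexity guarantee of synthesis with
hints.

We have not determined the leading constant for the total size. Because of
Ramsey's theorem, the $o(1)$ term in Theorem~\ref{thm:main} vanishes extremely
slowly, so the algorithm of Remark~\ref{rem:simple} is the one to try in
practice. Neither algorithm has been implemented. Finally, our bound is optimal
in the worst case over specifications. A restrictive specification can make
fewer hints suffice, and it would be interesting to know how much of this saving
is available in time polynomial in the examples.

\appendix

\section{Details and proofs for Section~\ref{sec:learn}}\label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:snap}}

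\paragraph{Item 1}
Each $s\in S(h)$ leads $\MM_h$ to the state $s$. We show by induction that
$\MM_h$ has the value $h(w)$ at every $w<t$. For $w\in S(h)\II$ this is the
definition. Otherwise $w=uv$ with $u\in S(h)\II\setminus S(h)$ and
$v\neq\epsilon$. Let $s<u$ be the least candidate for $u$. The machine has the
same value at $uv$ as at $sv$. By induction this value is $h(sv)$, which equals
$h(uv)$.

Now take any machine that agrees with $h$. A word $u'\leq u$ is a candidate for
$u$ unless the states reached on $u$ and $u'$ have a least separating word $v$
with $uv<t$. This can be tested in polynomial time. We build $S(h)$ in
increasing order: a one-letter extension of a basis word is added when no
smaller basis word is a candidate for it. This gives $\MM_h$ and $\crit(h)$. All
voters lie in $S(h)\II$. To decide whether $u'v$ is an entry with row $u'$, we
compute the basis at time $u'v$ in the same way. This gives $\pi_h$.

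\paragraph{Predicted values come from the basis}
Let $t$ be an entry with row $u$ and column $v$. We claim that every value of
positive probability is $h(sv)$ for some candidate $s\in S(h)$ for $u$. This is
clear if there is no voter. If $u'$ is a voter, let $s$ be its least candidate.
Then $s\in S(h)$ is a candidate for $u$, and $h(sv)=h(u'v)$ because $u'v<t$.

When a value at $t$ is added to $h$, no word gains a candidate, and only proper
prefixes of $t$ can lose one. If $t$ is a transition word, these prefixes are in
the basis already. If $t$ is an entry and not a surprise, its row keeps a
smaller candidate by the claim. The row then stays outside the basis, and so do
its extensions. Hence expected extensions keep the basis and do not increase
$\kappa$.

\paragraph{Items 2 and 3}
Let $uv$ be critical, with candidates $s,s'$ separated by $v$. If $uv<t$, then
$h(sv)=h(uv)=h(s'v)$, which contradicts item~1. So $t\leq\crit(h)$.

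We go through the words $w\in[t,\crit(h))$ in order. Assume that the extension
agrees with $\MM_h$ below $w$, and that no word of $S(h)\II$ has lost a
candidate in $S(h)$. If $w$ is a transition word, both the predictor and $\MM_h$
give $o_0$. Let $w$ be an entry with row $u$ and column $v$. All candidates
$s\in S(h)$ for $u$ have the same value $s[v]$ in $\MM_h$, as otherwise there
would be a critical word at most $w$. This is the value of $\MM_h$ at $w$, and
by the claim it has probability $1$. No candidate in $S(h)$ is lost. This proves
item~2.

At the word $\crit(h)=uv$, two candidates for $u$ disagree on $v$. One of them
is lost whichever value is added, so $\kappa$ decreases. This completes item~3.
\qed

\subsection{Proof of Lemma~\ref{lem:loss}}

Let $Q$ be the state set of the minimal machine, $q(u)$ the state reached on
$u$, and $S$ the set of the least words that reach each state. The basis
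$S(f|_t)$ increases with $t$, is contained in $S$, and eventually equals $S$.
For $s\in S$, let $\sigma(s)$ be the first time at which $s$ is in the basis.
Put $\sigma(u)=\infty$ for $u\in S\II\setminus S$. Rows and transition words lie
in $S\II$. The entries with row $u=sa$ are the words $uv$ with $v\in\II^+$ and
$\sigma(s)\leq uv<\sigma(u)$.

\paragraph{Groups of entries}
For a column $v$, partition $Q$ into classes of states that agree on all
nonempty words smaller than $v$. For such a class $X$, the \emph{group} $(v,X)$
consists of the entries with column $v$ whose row leads into $X$. The voters of
an entry are exactly the rows of the earlier entries of its group. Let
$X_o=\{q\in X\mid q[v]=o\}$.

If only one $X_o$ is nonempty, every entry of the group is predicted correctly
with probability $1$. This includes the first entry, since the least candidate
for its row leads into $X$. Otherwise we say that $X$ \emph{branches}. The sets
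that branch and the singletons form a tree with root $Q$ and $n$ leaves, in
which the children of $X$ are the nonempty sets $X_o$. This tree has at most
$2n-2$ edges.

An entry that is a surprise is the first of its group with its value. So at most
$2n-2$ entries are surprises. There are at most $kn$ transition words, and they
have no loss. This proves item~1.

\paragraph{Comparison with an ideal loss}
Give an entry of the group $(v,X)$ with value $o$ the \emph{ideal loss}
$\log(|X|/|X_o|)$. We claim that, on any set of groups, the total loss exceeds
the total ideal loss by at most $kn$.

Consider a group with $c\geq1$ entries, of which $c_o$ have value $o$. Products
below range over the values with $c_o>0$. The first entry has no loss. For
$i\geq2$, the $i$th entry has probability $c'/(i-1)$, where $c'$ counts the
earlier entries with the same value. So the loss of the group is at most
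\[
 \log\frac{(c-1)!}{\prod_o(c_o-1)!}
 =\log\frac{c!}{\prod_oc_o!}+\log\frac{\prod_oc_o}{c}.
\]
The first term on the right is at most the ideal loss of the group, because
$\frac{c!}{\prod_oc_o!}\prod_o(|X_o|/|X|)^{c_o}\leq1$.

For $Y\subseteq Q$, let $\omega(Y)$ be the number of words of
$\{\epsilon\}\cup S\II$ that lead into $Y$. It is at least $1$ if $Y$ is
nonempty, and $c_o\leq\omega(X_o)$. So the second term is at most
$\sum_Y\log\omega(Y)$, where $Y$ ranges over the children of $X$ except one with
the largest $\omega$.

We show by induction that these sums, added over the subtree with root $X$,
total at most $\omega(X)-1-\log\omega(X)$. At a leaf this quantity is
nonnegative. If $X$ has $m$ children, the largest of weight $\omega^*$, the
induction hypothesis bounds the total by $\omega(X)-m-\log\omega^*$. This is
enough, since $\omega(X)\leq m\omega^*\leq2^{m-1}\omega^*$. The claim follows
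from $\omega(Q)=kn+1$.

\paragraph{Telescoping}
Fix $j\geq0$, and let $I_j$ be the total ideal loss of the entries whose column
is longer than $j$. Let $Z_j(u)$ be the set of states that agree with $q(u)$ on
all nonempty words of length at most $j$. Define
\[
 X_t(u)=\{q\in Z_j(u)\mid q[v]=q(u)[v]\text{ for all }v\in\II^+
 \text{ with }uv<t\}.
\]
By minimality, $X_\infty(u)=\{q(u)\}$. The contributions of the row $u=sa$ to
$I_j$ telescope to $\log(|X_{\sigma(s)}(u)|/|X_{\sigma(u)}(u)|)$. In particular
$I_0\leq kn\log n$, which proves item~2.

For $s\in S$, put $Y_s=X_{\sigma(s)}(s)$ and
$B_s=\prod_{a\in\II}X_{\sigma(s)}(sa)$. Since $Y_\epsilon=Z_j(\epsilon)$,
summing over the rows gives
\begin{equation}\label{eq:tele}
 I_j=\log|Z_j(\epsilon)|+\sum_{s\in S}\log\frac{|B_s|}{|Y_s|}.
\end{equation}

\paragraph{The saving on basis words}
Fix a set $Z$ of the form $Z_{j+1}(u)$, and let $S_Z$ be the set of the $|Z|$
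words of $S$ that lead into it. For $s\in S_Z$, the outputs $q(s)[a]$ and the
set $P=\prod_aZ_j(sa)$ depend only on $Z$, and $B_s\subseteq P$. A tuple
$\beta\in P$ defines a function on $\II^+$: let $\beta[a]$ be the common output
on $a$, and let $\beta[av]=\beta_a[v]$.

If $\beta\in B_s$, then $\beta$ agrees with $q(s)$ on all $v$ such that
$sv<\sigma(s)$ or $|v|\leq j+1$. These words $v$ form an initial segment of
$\II^+$, and $Y_s\cap Z$ is the set of states that agree with $\beta$ on this
segment. So for a fixed $\beta$, the sets $Y_s\cap Z$ with $s\in S_Z$ and
$\beta\in B_s$ are nested.

They are also distinct. Indeed, $s$ has no smaller candidate at time
$\sigma(s)$, so $s$ is the least word that leads into $Y_s\cap Z$. Their sizes
are therefore distinct positive integers, and the reciprocals of these sizes sum
to at most $1+\ln n$. Summing over $\beta$ gives
\[
 \sum_{s\in S_Z}\frac{|B_s|}{|Y_s|}
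 \leq\sum_{s\in S_Z}\frac{|B_s|}{|Y_s\cap Z|}\leq|P|\,(1+\ln n).
\]
By concavity of the logarithm,
\[
 \sum_{s\in S_Z}\log\frac{|B_s|}{|Y_s|}
 \leq|Z|\log\frac{|P|(1+\ln n)}{|Z|}
 =\sum_{s\in S_Z}\log\frac{(1+\ln n)\prod_a|Z_j(sa)|}{|Z_{j+1}(s)|}.
\]
The set $S\II$ consists of $S\setminus\{\epsilon\}$ and $(k-1)n+1$ other words.
Summing over $Z$ and using~\eqref{eq:tele}, we get
\[
 I_j\leq((k-1)n+1)\log n+n\log(1+\ln n)
 +\sum_{s\in S}\log\frac{|Z_j(s)|}{|Z_{j+1}(s)|}.
\]

\paragraph{Item 3}
Added over $j=0,\dots,J$, the last sums total at most $n\log n$. One of them is
thus at most $n\log n/(J+1)$, and $I_J\leq I_j$ for $j\leq J$. So the entries
whose column is longer than $J$ have total loss at most
\[
 ((k-1)n+1)\log n+n\log(1+\ln n)+\frac{n\log n}{J+1}+kn.
\]
For $n>2$, take $J=\lfloor\log\log n/(2\log k)\rfloor$. Since $\log k\leq k-1$,
we have $1/(J+1)\leq2(k-1)/\log\log n$, and the bound is
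$(1+o(1))(k-1)n\log n$. There are at most $2k^J\cdot kn\leq2kn\sqrt{\log n}$
other entries. Their truncated losses total at most $2kn(\log n)^{5/6}$.
\qed

\subsection{Proof of Lemma~\ref{lem:cube}}

Put $r=\lceil\sqrt d\,\rceil$. View $x$ as the walk with $W_0=0$ and
$W_i=W_{i-1}+2x_i-1$. The \emph{level} of step $i$ is
$y_i=\min\{W_{i-1},W_i\}=(W_{i-1}+W_i-1)/2$. Let
\[
 A_i=|\{j<i\mid y_j\geq W_{i-1}\}|+|\{j>i\mid y_j\geq W_i\}|.
\]
The \emph{guess} $\gamma_i$ is $1$ if $A_i<rW_{i-1}$, and $0$ otherwise. Let
$G(x)=\{i\mid\gamma_i\neq x_i\}$.

\paragraph{Distinct words are separated}
Let $x\neq x'$, use primes for the quantities of $x'$, and put $Z_j=W_j-W'_j$.
The sequence $Z$ is not constant, so after exchanging $x$ and $x'$ if necessary
we have $Z_d>\min Z$. Let $i-1$ be the last index at which $Z$ is minimal. The
increments of $Z$ lie in $\{-2,0,2\}$. Hence $x_i=1$ and $x'_i=0$, and we have
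$Z_j\geq Z_{i-1}$ for $j<i$ and $Z_j\geq Z_i$ for $j\geq i$.

As $y_j-y'_j=(Z_{j-1}+Z_j)/2$, every index counted in $A'_i$ is also counted in
$A_i$. Moreover $W_{i-1}\leq W'_{i-1}$, because $Z_{i-1}\leq Z_0=0$. Therefore
$\gamma_i\leq\gamma'_i$. So $\gamma_i=0$ or $\gamma'_i=1$, and
$i\in G(x)\cup G(x')$.

\paragraph{Few guesses are wrong}
Let $c_m$ be the number of steps at level $m$. These steps alternate in
direction, and the first goes up exactly when $m\geq0$. The number $c_m$ is odd
for exactly $|W_d|$ levels, so
$\sum_m\lfloor c_m/2\rfloor=(d-|W_d|)/2=b(x)$.

Put $\theta_m=rm-\sum_{m'>m}c_{m'}$. By the definition of $A_i$:
\begin{itemize}
\item an up-step at level $m$ has guess $1$ iff fewer than $\theta_m$ earlier
steps have level $m$;
\item a down-step at level $m$ has guess $1$ iff fewer than $\theta_m+r$ later
steps have level $m$.
\end{itemize}
Let $m^*$ be least with $\theta_{m^*}>-r$. From $rm-d\leq\theta_m\leq rm$ we get
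$0\leq m^*\leq r$. Below level $m^*$ all guesses are $0$. Since
$\theta_{m+1}=\theta_m+r+c_{m+1}$, we have $\theta_m>c_m$ for $m>m^*$, so above
level $m^*$ all guesses are $1$. The number of wrong guesses at level $m$ is
thus $\lfloor c_m/2\rfloor$ if $m<0$ or $m>m^*$, and $\lceil c_m/2\rceil$ if
$0\leq m<m^*$.

At level $m^*$, write $c=c_{m^*}$ and $\theta=\theta_{m^*}$. The wrongly guessed
up-steps are among the last $\alpha=\min\{c,\max\{0,c-\theta\}\}$ steps of the
level. The wrongly guessed down-steps are among the last
$\alpha'=\min\{c,\theta+r\}$. We have $\alpha+\alpha'\leq c+r$. By alternation,
at most $(c+r)/2+1\leq\lfloor c/2\rfloor+(r+3)/2$ guesses are wrong at this
level. Altogether $|G(x)|\leq b(x)+r+(r+3)/2\leq b(x)+3r$.
\qed

\subsection{Proof of Lemma~\ref{lem:split}}

Normalize the weights so that $\mu(\CC)=1$. Let $d$ exceed a sufficiently large
absolute constant, and put $\eta=2^{-d}/d^2$. By Ramsey's theorem there is an
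explicit number $R_d\geq d$, increasing in $d$, with the following property.
Whenever the $(d-1)$-subsets of an $R_d$-set are coloured with
$(1/\eta+1)^{2^{d-1}}$ colours, some $d$-subset has all its $(d-1)$-subsets of
the same colour.

We show that if $|\CC|>2^{R_d}$, there is a split of rate
$\frac12+O(1/\log d)$. The lemma follows by taking the largest $d$ with
$2^{R_d}\leq N$.

\paragraph{Choosing tests}
A \emph{test} is a map $\CC\to\{0,1\}$ that tells whether a member has a given
value at a given point. We choose $R_d$ tests one after the other. At each
stage, two members agree on all earlier tests, by the pigeonhole principle. A
point where they differ gives the next test. The tests are therefore pairwise
distinct as maps on $\CC$.

Colour each subsequence of $d-1$ tests by listing, for each of its $2^{d-1}$
outcomes, the integer part of the weight of that outcome divided by $\eta$. Keep
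a subsequence of $d$ tests on which this colouring is constant. It can be found
by exhaustive search, in time polynomial in $2^{R_d}<|\CC|$. For
$x\in\{0,1\}^d$, let $\mu(x)$ be the weight of the members with outcome $x$ on
these tests.

Let $x,x',x''$ agree outside the positions $i,i+1$, where they read $10$, $01$
and $11$ respectively. Then $\mu(x)+\mu(x'')$ is the weight of an outcome of the
subsequence that omits test $i+1$. Likewise, $\mu(x')+\mu(x'')$ is the weight of
the same outcome of the subsequence that omits test $i$. Hence
$|\mu(x)-\mu(x')|<\eta$. Two words with the same number of ones are connected by
at most $d^2$ such exchanges. Averaging over these words gives
\begin{equation}\label{eq:exch}
 \mu(x)\leq\binom{d}{b(x)}^{-1}+d^2\eta\leq2\binom{d}{b(x)}^{-1}.
\end{equation}

\paragraph{Case 1}
Suppose that, for some $i\neq j$, the members with $x_i=1$ and $x_j=0$ form a
nonempty set of weight at most $1/16$. Take this set and its complement as the
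cells. Members of the set receive the points of tests $i$ and $j$, and the other
members receive no point. This is a split of rate $\frac12$.

\paragraph{Case 2}
Otherwise any two of the tests, being distinct, disagree on a set of weight more
than $1/16$. An outcome $x$ has $b(x)(d-b(x))$ disagreeing pairs of positions.
By averaging, some member has $b(x)(d-b(x))>\binom d2/16$, and so
$b(x)>(d-1)/32$. For large $d$, this exceeds $r=\lceil\sqrt d\,\rceil$.

The members with $b(x)\leq r$, if there are any, form one cell and receive no
point. For each other outcome $x$ that occurs, the members with that outcome
form a cell. They receive the points of the tests in $G(x)$, of $r+1$ tests with
result $1$, and of $r+1$ tests with result $0$. There is a cell of the second
kind, and by~\eqref{eq:exch} it is not all of $\CC$.

Two cells of the second kind are separated by Lemma~\ref{lem:cube}. A member of
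the first cell has at most $r$ ones or at most $r$ zeros, so it differs from $x$
on one of the $2r+2$ additional tests. We thus have a split.

It remains to bound its rate. Let $b=b(x)>r$ and $\lambda=\log(1/\mu(x))$. The
members with outcome $x$ receive at most $b+5r+2$ points. We have
$\binom db\geq\binom{2b}b\geq4^b/(d+1)$ and
$\binom db\geq\binom dr\geq(d/r)^r$. So~\eqref{eq:exch} gives
\[
 \lambda\geq2b-\log(d+1)-1
 \qquad\text{and}\qquad
 \lambda\geq r\log(d/r)-1=\Omega(r\log d).
\]
Therefore $b+5r+2\leq\lambda/2+O(r)\leq(\frac12+O(1/\log d))\lambda$.
\qed

\subsection{Proof of Theorem~\ref{thm:learn}}

Let $f$ be the function computed by $\MM$, and let $S$ be the set of the least
words that reach each state. Call a history \emph{true} if it agrees with $f$.

\paragraph{The reference run}
Run Algorithm~\ref{algo:learn} with ``$E$ contradicts $g$'' read as ``$f$
differs from $g$''. Pick the true member at line~\ref{ln:pick}, and use the
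value $f(z)$ at line~\ref{ln:surprise}. In this run $h$ is always true, and
$\LL$ always contains a true member. By Lemma~\ref{lem:snap}, all snapshots of
an epoch have the state set $S(h)\subseteq S$.

An epoch ends in one of three ways.
\begin{itemize}
\item The algorithm returns. The returned machine computes $f$ and has at most
$n$ states, so it is $\MM$ up to renaming.
\item Line~\ref{ln:light} is executed. The true member of $\LL'$ has weight less
than $2^{-N^2}$, so $f$ has loss more than $N^2$ on the words added to $h$.
\item Line~\ref{ln:surprise} is executed. Let $t$ be the time of the members of
$\LL$. The true one has an extension in $\LL'$, so $z\geq t$, and $f|_z$ is an
expected extension of it. If $z$ were not a surprise, $f|_{z^+}$ would extend to
a member of $\LL'$, contrary to the maximality of $z$. So $z$ is a surprise of
$f$.
\end{itemize}
Successive epochs add disjoint intervals of words to $h$. By
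Lemma~\ref{lem:loss}, there are $O(kn\log n)$ epochs.

\paragraph{Length of the reference run}
Within an epoch, consider $\Psi=\sum_{g\in\LL}\mu(g)\kappa(g)$. Initially
$\Psi\leq kn^2$. We always have $\Psi\geq2^{-kn\log(2n)}$, by
Lemma~\ref{lem:loss} applied to the true member. At the start of a pass, every
$g\in\LL$ has $\mu(g)\geq2^{-N^2}\mu(\LL)$.

In a pass that does not end the epoch, some $g\in\LL$ has
$\crit(g)=w\neq\infty$. The weights of the extensions of a member add up to its
own weight. So by Lemma~\ref{lem:snap}(3), the pass decreases $\Psi$ by at least
\[
 \mu(g)\geq2^{-N^2}\mu(\LL)\geq\frac{2^{-N^2}}{kn^2}\,\Psi .
\]
As $2^{N^2}=O(n)$, an epoch has polynomially many passes.

Each pass takes polynomial time. We have $|\LL'|\leq N|\OO|$, and each split
shortens the list. Critical words have length at most $2n-1$, and so do the
words $z$. To add a value at such a word to a history, unfold the path of the
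word in a machine, change one output, and apply Lemma~\ref{lem:snap}(1). A
weight is a product of at most $kn^2$ fractions with denominators at most $kn$.
In splits we use the least word at which two members differ, which is computed
from their snapshots. Hence the reference run terminates in polynomial time.

\paragraph{The sample}
Let $E_\MM$ consist of the executions of $\MM$ on the following words:
\begin{enumerate}
\item[(i)] the $kn$ words of $S\II$;
\item[(ii)] for each split of the reference run, the words of $T(g)$, where $g$
is the true member;
\item[(iii)] at the end of each epoch, for each $g\in\LL'$ that is not true, the
least word at which $g$ differs from $f$.
\end{enumerate}
The words in (i) have length at most $n$. Each of the others is the first
difference between two machines with at most $n$ states, so it has length at
most $2n-1$.

\paragraph{The sample is characteristic}
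Let $E_\MM\subseteq E\subseteq L(\MM)$. We check that \textsc{Learn}$(E)$
follows the reference run. The set $E$ never contradicts a true history.

At line~\ref{ln:break}, if $\HH$ has a true member, both runs continue. If not,
the reference run ends the epoch. By (iii), $E$ then contradicts every member of
$\LL'$ that is not true, and first does so at its least difference with $f$. So
both runs leave the loop, and they act alike from line~\ref{ln:end} on.

At line~\ref{ln:pick}, the true member $g$ qualifies by (ii). Suppose that $g'$
also qualifies. Then $E$ shows a value at every word of $T(g)\cup T(g')$ and
contradicts neither member, so $g$ and $g'$ agree on these words. By the
definition of a split, they are in the same cell.

By (i), the size of $E$ is at least $kn$. The running time is therefore
polynomial in the size of $E$.

\paragraph{Counting the examples}
Consider an epoch with parameter $N$. Members of $\LL'$ that extend the same
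member of $\LL$ agree below $w$, by Lemma~\ref{lem:snap}(2). So the epoch
contributes at most $|\LL|+1\leq N+1$ words to (iii). If it ends at
line~\ref{ln:light}, this is at most $2/N$ times its loss. By
Lemma~\ref{lem:loss}(1), there are at most $(k+2)n$ other epochs.

We turn to (ii). The total weight $\mu(\LL)$ starts at $1$ and never increases.
A split that divides it by a factor $F$ contributes at most $\rho(N)\log F$
words. So the epoch contributes at most $\rho(N)\log(1/\mu(g))$ words, where $g$
is the true member of $\LL$ at the start of the last pass. The quantity
$\log(1/\mu(g))$ is the sum of the losses at the words $w$ of the earlier
passes. In each of those passes the true member went into $\HH$, so its weight
was multiplied by at least $2^{-N^2}$, and $\ell(w)\leq N^2$.

Thus, apart from (i) and the at most $(k+2)n$ terms $N+1$ above, an epoch
contributes at most
\begin{equation}\label{eq:epoch}
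 \rho(N)\sum_w\min\{\ell(w),N^2\}+\frac2N\sum_w\ell(w)
\end{equation}
words, where $w$ ranges over the words that the epoch adds to $h$. With
Lemma~\ref{lem:loss}(2), this already gives $O(kn\log n)$ examples for all
$n\geq2$.

For the leading constant, call an epoch \emph{early} if $|S(h)|\leq\sqrt n$ at
its start. The early epochs come first, and the last epoch is not early. Within
an epoch only a final surprise can enlarge the basis, and a surprise has no
loss. So all the loss of the early epochs is incurred on a history whose
snapshot has at most $\sqrt n$ states. Lemma~\ref{lem:loss}(2), applied to the
function computed by this snapshot, shows that they contribute
$O(k\sqrt n\log n)$ to the sum of the bounds~\eqref{eq:epoch}.

In the other epochs, $N\geq N_1=\lfloor\log\log\sqrt n\rfloor$. In all epochs
$N=O(\log\log n)$, so $N^2\leq(\log n)^{1/3}$ for large $n$. By
Lemma~\ref{lem:loss}, the number of examples is at most
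\begin{multline*}
 \rho(N_1)\,(1+o(1))(k-1)n\log n+\frac2{N_1}\,kn\log(2n)\\
 {}+O(k\sqrt n\log n)+O(kn\log\log n).
\end{multline*}
Since $\rho(N_1)\to\frac12$ and $k\leq2(k-1)$, this is
$(\frac12+o(1))(k-1)n\log n$.
\qed

\end{document}
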